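\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rsc}{\rho_{\mathrm{sc}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assn}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Large deviations for deformed Wigner matrices\\ from one Gaussian identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
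We give a short proof of McKenna's large deviation principle for the largest eigenvalue of a Wigner matrix with a full-rank additive deformation. The proof covers real and complex, Gaussian and sharp sub-Gaussian entries at once, and it holds on the whole real line, so it also gives the later extension by Husson and McKenna. Both bounds come from an exact identity between two Gaussian measures, whose covariances are the resolvents of the deformation and of the deformed matrix. No spherical integrals, local laws or approximating models are used.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Deformed ensembles: the global law.}
We study the largest eigenvalue $\lambda_N(X_N)$ of
\[
X_N=\frac{W_N}{\sqrt N}+D_N,
\]
where $W_N$ is a real or complex Wigner matrix and $D_N$ is deterministic and diagonal. Write $\hat\mu_A$ for the empirical spectral measure of a self-adjoint matrix $A$, and $\rsc$ for the semicircle law on $[-2,2]$. Pastur's theorem (\cite{Pas72}; see also \cite[Section 5.4]{AGZ10}) states the following. Suppose that the entries of $W_N$ are centered, have variance one off the diagonal and have uniformly bounded moments of each order. Suppose also that $\sup_N\|D_N\|<\infty$ and $\hat\mu_{D_N}\to\mu_D$ weakly. Then
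\begin{equation}\label{eq:pastur}
\hat\mu_{X_N}\to\mu:=\rsc\boxplus\mu_D\qquad\text{weakly in probability.}
\end{equation}
Our concern is the exponentially small probability that $\lambda_N(X_N)$ lies at a fixed distance from the right edge of $\mu$.

\subsection{Earlier work on large deviations.}
A large deviation principle (LDP) for the largest eigenvalue was proved for the GOE in \cite{BDG01}, and for rank-one deformations of Gaussian ensembles in \cite{Mai07}. Guionnet and Husson \cite{GH20} reached sharp sub-Gaussian Wigner matrices by tilting with spherical integrals, whose asymptotics come from \cite{GM05,Mai07}. This remains the standard method; see \cite{AGH21,CDG23,GHR26}.

McKenna \cite{McK21} applied it to $X_N$. He obtained the full LDP for Gaussian entries. For sharp sub-Gaussian entries that are bounded or satisfy a log-Sobolev inequality, he obtained the LDP below a threshold $x_c$. Husson and McKenna \cite{HM24} removed the threshold, the extra hypothesis on the entries, and the use of local laws. They tilt by spherical integrals when $x_c=\infty$, and approximate a general model by models of that kind. These two papers are the closest to ours, and we claim novelty only for the proof.

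For Gaussian entries, Boursier and Guionnet \cite{BG24} found another proof, based on a functional equation for the rate function. It also allows $D_N$ to have an outlier, which we do not. Le Doussal \cite{LD25} derived the rate function by the replica method.

\subsection{Large deviations from a Gaussian mixture of tilts.}
As in \cite{GH20}, we average the exponential tilts of $W_N$ in rank-one directions $uu^*$. We normalize each tilt separately, and we draw $u$ from the Gaussian measure with covariance $(w-D_N)^{-1}$, for a real parameter $w$. The resulting random variable $Z$ has mean at most one. Completing a square rewrites $Z$ as a ratio of determinants times an integral against the Gaussian measure with covariance $(z-X_N)^{-1}$, for any $z>\lambda_N(X_N)$. With $z$ just above $\lambda_N(X_N)$, Markov's inequality gives the upper bound. For the lower bound we compare the size of $\|u\|^2$ under the two Gaussian measures, and this locates $\lambda_N(X_N)$.

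This replaces four parts of the earlier proofs: the asymptotics and continuity of spherical integrals, the large deviation bounds for tilted laws, the case analysis showing that the optimal tilt determines the deviation, and the separate argument beyond $x_c$. Apart from textbook facts, the only inputs are \eqref{eq:pastur} and Talagrand's concentration inequality.

Several ingredients are borrowed. From \cite{GH20} we also take two ideas: delocalized tilts see only the variances of the entries, and the upper bound can be used to prove the lower bound. Gaussian vectors with resolvent covariance are used in \cite{GM05} to evaluate spherical integrals. Placing excess norm at the top of the spectrum is the condensation mechanism of the spherical model \cite{BK52}. Averaging normalized tilts is the method of mixtures \cite{Rob70}, and its PAC-Bayesian form is applied to matrix norms in \cite{Zhi24}. Section~\ref{sec:conc} is the argument of \cite{GZ00} combined with a standard truncation.

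Section~\ref{sec:main} states the theorem. Section~\ref{sec:overview} proves the identity and deduces the theorem from three propositions. These are proved in Sections~\ref{sec:free}, \ref{sec:conc} and \ref{sec:rate}.

\subsection*{Conventions.}
We set $\F=\R$ if $\beta=1$ and $\F=\C$ if $\beta=2$. Norms without a subscript are Euclidean or operator norms, and $d$ is the bounded-Lipschitz distance. Let $\nu$ be a compactly supported probability measure with right edge $\mathtt r(\nu)$. For $y>\mathtt r(\nu)$ put
\[
U_\nu(y)=\int\log(y-t)\,\nu(\mathrm dt),\qquad G_\nu(y)=U_\nu'(y)=\int\frac{\nu(\mathrm dt)}{y-t},
\]
and define both at $\mathtt r(\nu)$ as limits from the right. Let $K_\nu$ be the inverse of $G_\nu$ on $(0,G_\nu(\mathtt r(\nu)))$, and let $R_\nu(s)=K_\nu(s)-1/s$. The free convolution $\mu$ satisfies $R_\mu(s)=s+R_{\mu_D}(s)$ for small $s$. We abbreviate $U_A=U_{\hat\mu_A}$, $G_A=G_{\hat\mu_A}$, and
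\[
r=\mathtt r(\mu),\qquad r_D=\mathtt r(\mu_D),\qquad \lambda_N=\lambda_N(X_N).
\]

\section{Main result}\label{sec:main}

\subsection{Assumptions.}

\begin{assn}\label{as:D}
The matrices $D_N$ are deterministic, real and diagonal, with $\sup_N\|D_N\|<\infty$. Moreover $\hat\mu_{D_N}\to\mu_D$ weakly and $\lambda_N(D_N)\to r_D$.
\end{assn}

\begin{assn}\label{as:W}
The matrix $W_N$ is self-adjoint, with independent entries $(W_{ij})_{i\le j}$ in $\F$ whose laws may depend on $i,j,N$. For all $t\in\F$ (all $t\in\R$ if $i=j$), the variable $\re(W_{ij}\bar t)$ is centered with variance $(1+\delta_{ij})|t|^2/\beta$, and
\[
T_{ij}(t):=\E\, e^{\re(W_{ij}\bar t)}\le\exp\Big(\frac{(1+\delta_{ij})|t|^2}{2\beta}\Big).
\]
\end{assn}

The GOE and GUE satisfy Assumption~\ref{as:W} with equality. The assumption gives the tail bound $\P(|W_{ij}|>t)\le4e^{-t^2/4}$, so \eqref{eq:pastur} applies.

\subsection{Main result.}
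We use the rate function of \cite{McK21}.

\begin{defn}
For $\theta\ge0$ and $y\ge\mathtt r(\nu)$, put $s=2\theta/\beta$ and
\[
J(\nu,\theta,y)=\frac\beta2\begin{cases}\int_0^sR_\nu(t)\diff t&\text{if }s\le G_\nu(y),\\ sy-1-\log s-U_\nu(y)&\text{if }s\ge G_\nu(y).\end{cases}
\]
Set $I^{(\beta)}(x)=+\infty$ for $x<r$. For $x\ge r$ set
\[
I^{(\beta)}(x)=\sup_{\theta\ge0}I^{(\beta)}(x,\theta),\qquad I^{(\beta)}(x,\theta)=J(\mu,\theta,x)-\frac{\theta^2}\beta-J(\mu_D,\theta,r_D).
\]
\end{defn}

\begin{thm}\label{thm:main}
Under Assumptions~\ref{as:D} and~\ref{as:W}, $\lambda_N(X_N)$ satisfies the LDP on $\R$ at speed $N$ with good rate function $I^{(\beta)}$. For $x\ge r$,
\begin{equation}\label{eq:area}
I^{(\beta)}(x)=\frac\beta2\int_{r_D}^\infty\big(x-h(w)\big)_+\diff w,\qquad\text{where } h(w)=w+G_{\mu_D}(w).
\end{equation}
If $W_N/\sqrt N$ is a GOE or GUE matrix, then $D_N$ need not be diagonal: it may be real symmetric or Hermitian, respectively.
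\end{thm}

\begin{rem}
This contains all three parts of the main theorem of \cite{McK21}. There the non-Gaussian bounds are restricted to subsets of $(-\infty,x_c)$, where $x_c=r_D+G_{\mu_D}(r_D)$. That theorem also assumes a polynomial rate for $\hat\mu_{D_N}\to\mu_D$, convergence of the smallest eigenvalue of $D_N$, and bounded or log-Sobolev entries. We need none of these.
\end{rem}

\begin{rem}
Formula \eqref{eq:area} is a rewriting of the expressions in \cite{HM24,BG24,LD25} that involve the roots of $h(w)=x$.
\end{rem}

\subsection{Two examples.}
If $\mu_D=\delta_0$, then $h(w)=w+1/w$ and $x_c=\infty$. The set $\{h<x\}$ has length $\sqrt{x^2-4}$, so \eqref{eq:area} gives the classical rate $\frac\beta2\int_2^x\sqrt{t^2-4}\diff t$.

If $\mu_D=\rsc$, then $h(w)=\frac12(3w-\sqrt{w^2-4})$, $r=2\sqrt2$ and $x_c=3$. Integrating over $\{h<3\}=(2,\frac52)$ gives $I^{(\beta)}(3)=\beta(\frac38-\frac12\log2)$, in agreement with \cite{McK21}.

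\section{Proof overview}\label{sec:overview}

From now on we write $I=I^{(\beta)}$.

\subsection{Gaussian integrals.}
For a positive definite $B$, let $\gamma_B$ be the centered Gaussian measure on $\F^N$ with covariance $B^{-1}$:
\[
\gamma_B(\mathrm du)=\Big(\frac\beta{2\pi}\Big)^{\beta N/2}(\det B)^{\beta/2}e^{-\frac\beta2\ip{u,Bu}}\diff u.
\]
For $u\in\F^N$ define the normalized tilt
\[
\ell(u)=\exp\Big(\frac{\beta}{2\sqrt N}\ip{u,W_Nu}-\frac\beta{4N}\|u\|^4\Big).
\]
With $t_{ij}=\beta u_i\bar u_j/((1+\delta_{ij})\sqrt N)$, we have
\[
\frac\beta{2\sqrt N}\ip{u,W_Nu}=\sum_{i\le j}\re(W_{ij}\bar t_{ij}),\qquad \frac\beta{4N}\|u\|^4=\sum_{i\le j}\frac{(1+\delta_{ij})|t_{ij}|^2}{2\beta}.
\]
Assumption~\ref{as:W} therefore gives
\begin{equation}\label{eq:mean}
\log\E\,\ell(u)=\sum_{i\le j}\Big(\log T_{ij}(t_{ij})-\frac{(1+\delta_{ij})|t_{ij}|^2}{2\beta}\Big)\le0.
\end{equation}

\begin{lem}\label{lem:identity}
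Let $w>\lambda_N(D_N)$ and $z>\lambda_N(X_N)$, and put $F_N(z,w)=\frac12(z-w)^2+U_{D_N}(w)-U_{X_N}(z)$. Then
\begin{equation}\label{eq:identity}
\ell(u)\,\gamma_{w-D_N}(\mathrm du)=\exp\Big(\frac{\beta N}2F_N(z,w)-\frac\beta{4N}\big(\|u\|^2-N(z-w)\big)^2\Big)\,\gamma_{z-X_N}(\mathrm du).
\end{equation}
\end{lem}

\begin{proof}
Since $W_N/\sqrt N-(w-D_N)=(z-w)-(z-X_N)$, the exponent in the density on the left is
\[
-\frac\beta2\ip{u,(z-X_N)u}+\frac\beta2(z-w)\|u\|^2-\frac\beta{4N}\|u\|^4.
\]
Complete the square in $\|u\|^2$. The ratio of the two determinant factors is $\exp(\frac{\beta N}2[U_{D_N}(w)-U_{X_N}(z)])$.
\end{proof}

\subsection{Weak large deviations.}
The main estimate is the following.

\begin{thm}\label{thm:local}
For each $x>r$ there is a constant $C$ such that, for all small $\delta>0$,
\[
\limsup_{N\to\infty}\Big|\frac1N\log\P(|\lambda_N-x|<\delta)+I(x)\Big|\le C\delta.
\]
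\end{thm}

We need two preliminary facts, proved in Sections~\ref{sec:conc} and~\ref{sec:rate} respectively.

\begin{prop}\label{prop:conc}
For every $L>0$ there are $M<\infty$ and $\eta_N\to0$ such that the event
\[
\mathcal E_N=\{\|X_N\|\le M,\ d(\hat\mu_{X_N},\mu)\le\eta_N\}
\]
satisfies $\P(\mathcal E_N^c)\le e^{-LN}$ for large $N$.
\end{prop}

Since $r\in\supp\mu$, we have $\lambda_N\ge r-o(1)$ uniformly on $\mathcal E_N$. For $z>r$ and $w>r_D$, define
\[
\omega(z)=z-G_\mu(z),\qquad F(z,w)=\tfrac12(z-w)^2+U_{\mu_D}(w)-U_\mu(z).
\]
The function $\omega$ is increasing.

\begin{prop}\label{prop:rate}\leavevmode
\begin{enumerate}
\item The infimum of $h$ on $(r_D,\infty)$ is $r$. For $x>r$ we have $h(\omega(x))=x$, and $\{w>r_D:h(w)<x\}$ is a nonempty interval $(w_x,\omega(x))$.
\item Formula \eqref{eq:area} holds. In particular $I(r)=0$, $I$ is continuous on $[r,\infty)$, and $I$ is a good rate function.
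\item For $x>r$, as $w\downarrow w_x$ we have $\frac\beta2F(x,w)\to I(x)$ and $(x-h(w))(w-r_D)\to0$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:conc} gives exponential tightness. So it is enough \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ98} to show that the upper and lower limits of $\frac1N\log\P(|\lambda_N-x|<\delta)$ both tend to $-I(x)$ as $\delta\downarrow0$, for every $x\in\R$.

For $x>r$ this is Theorem~\ref{thm:local}. For $x=r$ the upper bound is trivial, and the lower bound follows from the case $x>r$ and the continuity of $I$. For $x<r$ and $\delta<r-x$, the event is disjoint from $\mathcal E_N$ for large $N$, and $L$ is arbitrary. The last assertion of the theorem follows by diagonalizing $D_N$, since the Gaussian ensembles are invariant under conjugation.
\end{proof}

\subsection{Choice of the tilt.}\label{sub:tilt}
Fix $x>r$, and apply Proposition~\ref{prop:conc} with $L=I(x)+(x-r_D)^2+2$. Let
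\[
0<\delta<\min\Big(1,\frac{x-r}4\Big),\qquad 0<\eps\le\frac\delta2.
\]
Since $h(\omega(r+\eps/2))=r+\eps/2<x$, the point $\omega(r+\eps/2)$ lies in $(w_x,\omega(x))$. By Proposition~\ref{prop:rate} we can therefore fix $w$ with
\begin{equation}\label{eq:w}
w_x<w<\omega(r+\eps/2),\qquad\Big|\frac\beta2F(x,w)-I(x)\Big|\le\eps,\qquad 0<(x-h(w))(w-r_D)\le\eps.
\end{equation}
In particular $r_D<w<x$. Constants $C,C_1$ below may depend on $x$, $M$ and $\mu_D$, but not on $\delta,\eps,w,N$. Terms $o(\cdot)$ and $O(\cdot)$ are deterministic and refer to $N\to\infty$ with all other parameters fixed.

Define the shell $S(s)=\{u\in\F^N:|\|u\|^2-Ns|\le N^{2/3}\}$. For $N$ large enough that $w>\lambda_N(D_N)$, put
\[
Z=\int\ell(u)\,\gamma_{w-D_N}(\mathrm du),\qquad Z_x=\int_{S(x-w)}\ell(u)\,\gamma_{w-D_N}(\mathrm du).
\]
The left side of \eqref{eq:identity} controls the means of these variables, and the right side controls their values. The next proposition, proved in Section~\ref{sec:free}, records both.

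\begin{prop}\label{prop:free}
We have
\begin{equation}\label{eq:annealed}
\E Z\le1,\qquad\E Z_x\ge e^{-\eps N-o(N)}.
\end{equation}
On $\mathcal E_N$, with $z=\lambda_N+\eps$,
\begin{align}
\tfrac1N\log Z&\ge\tfrac\beta2F(z,w)-C_1\eps-o(1),\label{eq:Zlow}\\
\tfrac1N\log Z_x&\le\tfrac\beta2F(z,w)-\tfrac\beta4(z-x)^2+o(1).\label{eq:Zup}
\end{align}
\end{prop}

Now take $\eps$ so small that $(C_1+1)\eps<\delta^2/16$, and let $A_N=\mathcal E_N\cap\{|\lambda_N-x|<\delta\}$. The derivative $\partial_zF(z,w)=z-w-G_\mu(z)$ is bounded by $C$ for $|z-x|\le(x-r)/2$. Hence, by \eqref{eq:w},
\begin{equation}\label{eq:onA}
\Big|\frac\beta2F(\lambda_N+\eps,w)-I(x)\Big|\le C\delta\qquad\text{on }A_N.
\end{equation}

\subsection{The upper bound in Theorem~\ref{thm:local}.}
By \eqref{eq:annealed}, \eqref{eq:Zlow} and \eqref{eq:onA},
\[
1\ge\E[Z\mathbf 1_{A_N}]\ge\P(A_N)\,e^{N(I(x)-C\delta-o(1))}.
\]
Since $\P(\mathcal E_N^c)\le e^{-NI(x)}$, the upper bound follows.\qed

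\subsection{The lower bound in Theorem~\ref{thm:local}.}
We show that most of $\E Z_x$ comes from $A_N$. On $\mathcal E_N\setminus A_N$ we have $|z-x|\ge\delta/2$. Subtracting \eqref{eq:Zlow} from \eqref{eq:Zup} and using $\E Z\le1$ gives
\[
\E[Z_x\mathbf 1_{\mathcal E_N\setminus A_N}]\le e^{N(C_1\eps-\delta^2/16+o(1))}.
\]
Next, $\ell(u)^2=\ell(\sqrt2u)\,e^{\beta\|u\|^4/(2N)}$. So by \eqref{eq:mean}, $\E\,\ell(u)^2\le e^{N(x-r_D)^2+o(N)}$ for $u\in S(x-w)$. The Cauchy--Schwarz inequality and the choice of $L$ give
\[
\E[Z_x\mathbf 1_{\mathcal E_N^c}]\le\P(\mathcal E_N^c)^{1/2}\sup_{u\in S(x-w)}\big(\E\,\ell(u)^2\big)^{1/2}\le e^{-N+o(N)}.
\]
By the choice of $\eps$, both bounds are exponentially smaller than the lower bound on $\E Z_x$ in \eqref{eq:annealed}. Hence, by \eqref{eq:Zup} and \eqref{eq:onA},
\[
e^{-\eps N-o(N)}\le\E[Z_x\mathbf 1_{A_N}]\le\P(A_N)\,e^{N(I(x)+C\delta+o(1))}.
\]
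As $\eps\le\delta$, this is the lower bound.\qed

\section{Free energy estimates}\label{sec:free}

We prove Proposition~\ref{prop:free}. Both lower bounds in it follow from one lemma, which bounds the cost of moving a Gaussian vector to a larger shell.

\begin{lem}\label{lem:shell}
Fix $a,b>0$ and let $N$ be large in terms of $a$ and $b$. Suppose that $B\ge a$, $m\in\F^N$ and $s:=(\tr B^{-1}+\|m\|^2)/N\le b$. Then
\[
\gamma_B\big(u\in S(s),\ \|u-m\|_\infty\le\log N\big)\ge\tfrac12e^{-\frac\beta2\ip{m,Bm}}.
\]
\end{lem}

\begin{proof}
Let $Q$ be the set of $g\in\F^N$ with
\[
\big|\|g\|^2-\tr B^{-1}\big|\le\tfrac12N^{2/3},\qquad|\ip{m,g}|\le\tfrac14N^{2/3},\qquad\|g\|_\infty\le\log N.
\]
Under $\gamma_B$, the variable $\|g\|^2$ has mean $\tr B^{-1}$ and variance $\frac2\beta\tr B^{-2}\le2N/a^2$. The variable $\ip{m,g}$ is centered with variance at most $bN/a$. Each coordinate of $g$ is a centered Gaussian with variance at most $1/a$. So $\gamma_B(Q)\ge\frac12$, by Chebyshev's inequality and a union bound. The event in the lemma contains $m+Q$, and since $Q=-Q$,
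\[
\gamma_B(m+Q)=e^{-\frac\beta2\ip{m,Bm}}\int_Q\cosh\big(\beta\re\ip{m,Bg}\big)\,\gamma_B(\mathrm dg)\ge\tfrac12e^{-\frac\beta2\ip{m,Bm}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:annealed}]
The bound $\E Z\le1$ follows from \eqref{eq:mean}.

For the second bound, apply Lemma~\ref{lem:shell} with $B=w-D_N$, $a=(w-r_D)/2$ and $s=x-w$. This requires
\[
\|m\|^2=N\big(x-w-G_{D_N}(w)\big)=N\big(x-h(w)+o(1)\big),
\]
which is positive for large $N$. Take $m$ constant on the coordinates of the $\lceil N^{2/3}\rceil$ largest diagonal entries of $D_N$, and zero elsewhere. These entries tend to $r_D$ uniformly, because $r_D\in\supp\mu_D$ and $\lambda_N(D_N)\to r_D$. Thus, by \eqref{eq:w},
\[
\ip{m,Bm}=N(x-h(w))(w-r_D)+o(N)\le\eps N+o(N),\qquad\|m\|_\infty=O(N^{1/6}).
\]
So the vectors $u\in S(x-w)$ with $\|u\|_\infty\le\|m\|_\infty+\log N$ have $\gamma_B$-measure at least $e^{-\eps N-o(N)}$.

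For such $u$, the numbers $t_{ij}$ in \eqref{eq:mean} satisfy $\max|t_{ij}|=O(N^{-1/6})$ and $\sum|t_{ij}|^2=O(N)$. The third derivatives of $\log T_{ij}$ are bounded on $\{|t|\le1\}$, uniformly in $i,j,N$, since $T_{ij}\ge1$ and the entries have uniform Gaussian tails. By Taylor's theorem and the variance condition, each summand in \eqref{eq:mean} is $O(|t_{ij}|^3)$. Hence $\log\E\,\ell(u)=O(N^{5/6})$ uniformly over these $u$, and integrating over them gives the claim.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Zlow} and \eqref{eq:Zup}]
On $\mathcal E_N$ and for large $N$, we have $r+\eps/2\le z\le M+1$. So $z$ exceeds the right edges of both $\mu$ and $\hat\mu_{X_N}$ by at least $\eps/2$. Since $\|X_N\|\le M$ and $d(\hat\mu_{X_N},\mu)\le\eta_N$, it follows that
\[
F_N(z,w)=F(z,w)+o(1),\qquad G_{X_N}(z)=G_\mu(z)+o(1).
\]

On $S(x-w)$ we have $(\|u\|^2-N(z-w))^2=N^2(z-x)^2+o(N^2)$. Integrating \eqref{eq:identity} over this shell gives \eqref{eq:Zup}.

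For \eqref{eq:Zlow}, integrate \eqref{eq:identity} over $S(z-w)$ instead:
\[
Z\ge e^{\frac{\beta N}2F(z,w)-o(N)}\,\gamma_{z-X_N}\big(S(z-w)\big).
\]
By \eqref{eq:w}, $z-G_{X_N}(z)\ge\omega(r+\eps/2)-o(1)>w$ for large $N$. We may therefore apply Lemma~\ref{lem:shell} with $B=z-X_N$, $a=\eps$ and $s=z-w$, taking for $m$ a top eigenvector of $X_N$ with $\|m\|^2=N(z-w-G_{X_N}(z))$. Then $Bm=\eps m$, so $\ip{m,Bm}\le\eps N(M+1+|r_D|)$. This proves \eqref{eq:Zlow} with $C_1=M+1+|r_D|$.
\end{proof}

\section{Concentration and exponential tightness}\label{sec:conc}

We use Talagrand's inequality \cite{Tal96} in the form given in \cite[Theorem 2.1.13]{Tao12}. Let $Y_1,\dots,Y_n$ be independent complex variables with $|Y_i|\le\tau$, and let $\Phi:\C^n\to\R$ be convex and $\kappa$-Lipschitz. Then, with absolute constants $c,C>0$,
\[
\P\big(|\Phi(Y)-\E\Phi(Y)|\ge t\big)\le Ce^{-ct^2/(\kappa\tau)^2}.
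\]

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
Let $e$ be a unit vector and $t>0$. Apply \eqref{eq:mean} to $\pm W_N$ with $u=\sqrt{Nt}\,e$. Markov's inequality gives $\P(|\ip{e,W_Ne}|>t\sqrt N)\le2e^{-\beta Nt^2/4}$. A union bound over a $\frac14$-net of the sphere then yields
\[
\P\big(\|W_N\|>2t\sqrt N\big)\le2\cdot9^{\beta N}e^{-\beta Nt^2/4}.
\]
So we can fix $M$ with $\supp\mu\subset[-M,M]$ and $\P(\|X_N\|>M)\le\frac12e^{-LN}$.

Fix $a\in\R$ and $\eta>0$, and put
\[
\Phi(W)=\frac1N\tr\Big(\frac W{\sqrt N}+D_N-a\Big)_+=\max_{0\le P\le1}\frac1N\tr\Big[P\Big(\frac W{\sqrt N}+D_N-a\Big)\Big].
\]
The second form shows that $\Phi$ is convex and $\frac1N$-Lipschitz for the Hilbert--Schmidt norm. Let $W'_{ij}=W_{ij}\mathbf 1_{|W_{ij}|\le\tau}$. By the tail bound on the entries, we can choose $\tau$ so that $\E\,e^{|W_{ij}-W_{ij}'|^2/8}\le e^{\eta^2/32}$ for all $i,j,N$. Independence and Markov's inequality give
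\[
\P\big(|\Phi(W_N)-\Phi(W')|>\eta\big)\le\P\big(\|W_N-W'\|_{\mathrm{HS}}>\eta N\big)\le e^{-\eta^2N^2/32}.
\]
Talagrand's inequality for $W'$ now shows that, for some $c'>0$ and large $N$,
\[
\P\big(|\Phi(W_N)-\E\Phi(W')|>2\eta\big)\le e^{-c'N^2}.
\]
By \eqref{eq:pastur} and the norm bound, $\Phi(W_N)\to\int(t-a)_+\,\mu(\mathrm dt)$ in probability. So $\E\Phi(W')$ is eventually within $3\eta$ of this limit, and
\[
\P\Big(\Big|\int(t-a)_+\,(\hat\mu_{X_N}-\mu)(\mathrm dt)\Big|>5\eta\Big)\le e^{-c'N^2}.
\]

The integrals of the functions $(t-a)_+$ determine a probability measure on $[-M,M]$, and the space of these measures is compact. Hence finitely many of these integrals control $d(\cdot,\mu)$ to any given accuracy. It follows that, for each fixed $\eta>0$ and large $N$,
\[
\P\big(\|X_N\|\le M,\ d(\hat\mu_{X_N},\mu)>\eta\big)\le\tfrac12e^{-LN}.
\]
The same bound then holds for a sequence $\eta_N$ that tends to zero slowly enough.
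\end{proof}

\section{Properties of the rate function}\label{sec:rate}

This section is deterministic. Part 1 of Proposition~\ref{prop:rate} is classical \cite{Bia97}, and we include a short proof.

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
\emph{Part 1.} The function $h$ is strictly convex and tends to $+\infty$ at $+\infty$. Let $r_*=\inf h$, and let $(w_*,\infty)$ be the interval on which $h'>0$. The maps
\[
h:(w_*,\infty)\to(r_*,\infty),\qquad\omega:(r,\infty)\to(\omega(r+),\infty)
\]
are analytic bijections with positive derivative. The relation $R_\mu(s)=s+R_{\mu_D}(s)$ says that they are mutually inverse near $+\infty$.

By Stieltjes inversion, $G_\nu$ has no real-analytic continuation through $\mathtt r(\nu)$. Since $h^{-1}$ continues $\omega$ to $(r_*,\infty)$, we get $r\le r_*$. Since $\omega^{-1}$ continues $h$ to $(\omega(r+),\infty)$, we get $\omega(r+)\ge r_D$, and $h=\omega^{-1}$ on that interval. Thus $h(\omega(x))=x$ and $h'(\omega(x))>0$ for all $x>r$. This gives $r_*=r$, and by convexity $\{h<x\}$ is a nonempty open interval with right endpoint $\omega(x)$.

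\emph{Part 2.} Let $x\ge r$. Put $k(s)=K_{\mu_D}(s)$ for $0<s<G_{\mu_D}(r_D)$, and $k(s)=r_D$ for larger $s$. The convex region
\[
\Omega_x=\{(w,s):w>r_D,\ G_{\mu_D}(w)<s<x-w\}=\{(w,s):s>0,\ k(s)<w<x-s\}
\]
has area $\int(x-h(w))_+\diff w=\int(x-s-k(s))_+\diff s$. By Part 1, its projection on the $s$-axis is $(G_\mu(x),x-w_x)$ if $x>r$, and is empty if $x=r$. Part 1 also gives $K_\mu(s)=s+k(s)$ for $0<s<G_\mu(r)$.

The function $\theta\mapsto I^{(\beta)}(x,\theta)$ is continuous and vanishes at $0$. Differentiating its definition gives, with $s=2\theta/\beta$,
\[
\partial_\theta I^{(\beta)}(x,\theta)=\begin{cases}K_\mu(s)-s-k(s)=0&\text{if }s<G_\mu(x),\\ x-s-k(s)&\text{if }s>G_\mu(x).\end{cases}
\]
This derivative is zero up to $s=G_\mu(x)$, positive on the projection of $\Omega_x$, and nonpositive afterwards. So the supremum over $\theta$ equals $\frac\beta2\int(x-s-k(s))_+\diff s$, which is \eqref{eq:area}. The right side of \eqref{eq:area} is continuous in $x$, vanishes at $r$ and tends to $+\infty$ with $x$. The remaining claims follow.

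\emph{Part 3.} We have $\partial_zF(z,w)=\omega(z)-w$ and $\partial_wF(z,w)=h(w)-z$. Both vanish at $w=\omega(z)$, so $F(z,\omega(z))$ is constant on $(r,\infty)$. Letting $z\to\infty$ shows that the constant is zero. Therefore, as $w\downarrow w_x$,
\[
F(x,w)=\int_w^{\omega(x)}(x-h(t))\diff t\longrightarrow\frac2\beta I(x).
\]
Finally, $0<x-h(w)\le x-r$ on $(w_x,\omega(x))$, and either $w_x=r_D$ or $h(w_x)=x$. In both cases $(x-h(w))(w-r_D)\to0$.
\end{proof}

The two cases in the last step are $x\ge x_c$ and $x<x_c$. The threshold plays no other role in the proof.

\end{document}
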